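# Flat directions of self-dual classes on Calabi–Yau moduli spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that fluxes stabilize all complex structure moduli of a Calabi–Yau fourfold outside one fixed proper real-algebraic subset of the moduli space, provided that the moduli space is not locally symmetric. Except for one monodromy group, the subset is complex algebraic. This extends a result of Baldi, Klingler, and Ullmo from Hodge classes to self-dual classes, and it also covers type IIB fluxes on threefolds. The proof combines the definability of the Weil operator with the Ax–Schanuel theorem on the product of the moduli space and its complex conjugate.

## 1. Introduction

**1.1.** This paper determines when the flat directions of flux vacua can be dense in the moduli space of a Calabi–Yau fourfold. A flux selects the complex structures for which it is self-dual. This imposes $h^{3,1}$ complex equations on $h^{3,1}$ moduli, so a general flux should have isolated solutions. But the fluxes of interest are integral and bounded, and it is not known in general which of them leave moduli unfixed; see [GM, §2.1] and [CLMM, §1.1]. We show that, on a moduli space that is not locally symmetric, the flat directions of *all* fluxes lie in a single proper algebraic subset.

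**1.2.** Let us fix the notation and look at the problem to first order. Let $X$ be a connected nonsingular quasi-projective variety of dimension $n\ge1$. Let $\mathcal H$ be an integral variation of Hodge structure of weight $4$ on $X$, with polarization $Q$. The Weil operator $C_x$ acts on $H_x^{p,q}$ by $i^{p-q}$.

We say that $\mathcal H$ is of *Calabi–Yau type* if $H^{p,q}=0$ unless $p,q\geq0$, if $H^{4,0}$ is a line, and if the Kodaira–Spencer map
$$T_xX\to\operatorname{Hom}(H_x^{4,0},H_x^{3,1})$$
is an isomorphism at every point. The primitive middle cohomology of a locally universal family of polarized Calabi–Yau fourfolds has this property.

Let $H_{\rm hor}$ be the smallest flat real subbundle whose complexification contains $H^{4,0}$. Its orthogonal complement is everywhere of type $(2,2)$. A *flux* is a real class with nonzero component in $H_{\rm hor}$, and a *vacuum* is a pair $(x,v)$ in which $v$ is a flux with $C_xv=v$. We continue $v$ to nearby points as a flat section. The vacuum has a *flat direction* if $x$ is not an isolated solution of $C_yv=v$. Put
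$$\mathrm{Fl}=\{\,x\in X \mid \text{some vacuum $(x,v)$ has a flat direction}\,\}.$$

Let $\Omega$ span $H_x^{4,0}$. A self-dual class has the form $v=c\Omega+u+\bar c\bar\Omega$, with $u$ real of type $(2,2)$. Along a tangent vector with Higgs field $a$, the derivative of $C_yv-v$ is $2(a+\bar a)v$. The linearized equation is therefore
$$c\,a\Omega+\bar a u=0.\tag{1.1}$$
If $u=0$ and $c\neq0$, its only solution is $a=0$.

For general $u$, the map $a\Omega\mapsto\bar au$ is self-adjoint for the real part of the Hodge metric, because $Q(\bar au,\bar b\bar\Omega)=-Q(u,\bar a\bar b\bar\Omega)$ is symmetric in $a$ and $b$. It therefore has a real eigenvalue, and (1.1) has a nonzero solution for a suitable real $c$. So as soon as $H_{\rm hor}$ has a $(2,2)$-part, *every* point carries a vacuum that is flat to first order.

**1.3.** To state the main result, let $\mathfrak m$ be the real Lie algebra of the algebraic monodromy group. It carries a Hodge structure of weight $0$. We call $\mathcal H$ *symmetric* if only the types $(-1,1)$, $(0,0)$, $(1,-1)$ occur in $\mathfrak m$. In that case the period map is a local isomorphism onto a Hermitian symmetric domain (§6.1), and the Weil–Petersson metric is locally symmetric.

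We call $\mathcal H$ *exceptional* if $H_{\rm hor}$ has Hodge numbers $(1,n,2,n,1)$ and $\mathfrak m$ acts on it through the standard representation of $\mathfrak{su}(2,n)$.

**Theorem 1.1.** *Let $\mathcal H$ be of Calabi–Yau type and not symmetric. Then $\mathrm{Fl}$ is contained in a proper closed real-algebraic subset $\Sigma\subset X$. If $\mathcal H$ is not exceptional, one can take for $\Sigma$ a finite union of complex algebraic subvarieties contained in the Hodge locus.*

The same $\Sigma$ works for all real fluxes, with no bound on $Q(v,v)$. The theorem applies for instance to sextic fourfolds, where $n=426$ and $\mathfrak m$ is the full orthogonal Lie algebra [Be]. The remaining case is elementary.

**Proposition 1.2.** *Let $\mathcal H$ be of Calabi–Yau type and symmetric. Then $\mathrm{Fl}=X$ if $H_{\rm hor}$ has a nonzero $(2,2)$-part, and $\mathrm{Fl}=\varnothing$ otherwise.*

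**1.4.** We record two consequences. The first concerns integral fluxes.

**Corollary 1.3.** *In the situation of Theorem 1.1, for every $q$ there are only finitely many vacua $(x,v)$ with $x\notin\Sigma$, $v$ integral, and $Q(v,v)\le q$. As $q\to\infty$, the corresponding points become dense in $X$.*

The second concerns threefolds. We define the terms "Calabi–Yau type" and "symmetric" in weight $3$ just as above, and write $\mathbb H$ for the upper half-plane.

**Corollary 1.4.** *Let $\mathcal S$ be a non-symmetric variation of Calabi–Yau type and weight $3$ on $X_0$. There is a proper closed algebraic subset $\Sigma_0\subset X_0$ with the following property. For every pair of real classes $(v_1,v_2)\ne(0,0)$, every solution $(x,\tau)\in(X_0\setminus\Sigma_0)\times\mathbb H$ of*
$$C_x(v_1-\tau v_2)=i\,(v_1-\tau v_2)$$
*is isolated.*

**1.5.** The closest earlier result concerns integral fluxes with $c=0$, which are Hodge classes. Their loci are algebraic [CDK]. Baldi, Klingler, and Ullmo proved that the Hodge locus of positive period dimension is algebraic when the level is at least $3$ and the adjoint Mumford–Tate group is simple [BKU1, Theorem 1.5]. The consequences for flux vacua are developed in [GH, Gr].

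That theorem does not apply when $c\neq0$. The class is then not a Hodge tensor, its locus is only real-analytic, and the equations are no longer overdetermined. For such classes, Bakker, Grimm, Schnell, and Tsimerman proved that the locus with fixed self-intersection number is definable [BGST, Theorem 1.1]. This bounds the number of its components, but not their dimensions.

Our proof uses several known techniques. The treatment of self-duality through the definable Weil operator comes from [BKT, BGST]. Comparing a definable family with a countable one is a standard step in the geometric Zilber–Pink problem [DR, BKU1]. Passing to $X\times\bar X$ in order to apply functional transcendence to real-analytic sets appears in the work of Tamiozzo [Ta]. The main new step is a dimension estimate for self-dual loci, including the case in which the monodromy on $X\times\bar X$ drops to the graph of an involution.

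**1.6.** Our first example shows that integral fluxes can have dense flat directions in the symmetric case.

**Example 1.5.** Let $\mathcal H$ be the fourth symmetric power of the first cohomology of the universal elliptic curve over a modular curve, and let $e_1,e_2$ be the standard basis of that cohomology. The class $e_1^2e_2^2$ is self-dual at $\tau=i$ and is fixed by the diagonal torus. It is therefore self-dual along the whole imaginary axis. The translates of this geodesic under $\mathrm{SL}_2(\mathbb Q)$ are dense, and each of them is a flat direction of an integral flux.

**1.7.** Our second example shows that the exception in Theorem 1.1 is necessary.

**Example 1.6.** Let $\mathcal V$ be the hypergeometric local system on $\mathbb P^1\setminus\{0,1,\infty\}$ for which $g_0$ has eigenvalues $1,1,i$, the inverse of $g_\infty$ has eigenvalues $-1,-1,-i$, and $g_1$ is a pseudo-reflection. It is irreducible, determined by these data, and defined over $\mathbb Z[i]$, and it has an invariant Hermitian form [BH]. It underlies a complex variation with Hodge numbers $(1,1,1)$ [Fe, Theorem 1].

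Place the three Hodge bundles $V^p$ in degrees $p=4,3,2$. After removing the finitely many zeros of the Kodaira–Spencer map, $\mathcal V\oplus\bar{\mathcal V}$ is an integral variation of Calabi–Yau type. It is exceptional and not symmetric by Lemmas 4.1 and 4.2 below, because $g_0^4$ is a transvection.

Let $\rho(t)=1/\bar t$, and let $L$ be the local system of $\sqrt t$. Comparing local monodromies gives an isomorphism $\mathcal V\otimes L\cong\rho^*\mathcal V$ over $\mathbb Q(i)$. On the arc $I=\{|t|=1,\ t\ne1\}$, it restricts to a flat automorphism $g$ of $\mathcal V$. By Schur's lemma, $g^2$ is a scalar.

Since $\rho$ is antiholomorphic, $\rho^*\mathcal V$ is a variation for the reversed grading. A variation on an irreducible local system is unique up to shift [De, Proposition 1.13]. So $g$ exchanges $V^4$ and $V^2$, and it acts on $V^3$ by $\lambda=\operatorname{tr}g\in\mathbb Q(i)$. The $(-\lambda)$-eigenspace of $g$ is then a flat line, defined over $\mathbb Q(i)$ and contained in $V^4\oplus V^2$. It gives an integral flux that is self-dual along $I$, and $I$ is Zariski dense in the curve.

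## 2. Background on monodromy and definability

**2.1.** In this section, $\mathcal H$ is an arbitrary polarized integral variation of Hodge structure on a connected nonsingular quasi-projective variety $X$. Let $H$ be its real fiber at $x\in X$, with Hodge filtration $F$ and Weil operator $C$. An endomorphism has *degree $j$* if it raises the first Hodge index by $j$.

Let $M$ be the identity component of the Zariski closure of the monodromy group, and let $\mathfrak m$ be the Lie algebra of $M(\mathbb R)$. We use the following facts; see [Sc], [An, Theorem 1], [CDK], and [GGK, §III.A].

- **(M1)** The group $M$ is semisimple, and $\mathfrak m_{\mathbb C}=\bigoplus\mathfrak m^j$ is graded by degree. Conjugation by $C$ is a Cartan involution. Its $(-1)$-eigenspace $\mathfrak p$ satisfies $\mathfrak p_{\mathbb C}=\bigoplus_{j\text{ odd}}\mathfrak m^j$.
- **(M2)** The period map $\Phi$ on the universal cover takes values in $D=M(\mathbb R)^+F$. This is an open subset of the flag variety $\check D=M(\mathbb C)F$, whose tangent space at $F$ is $\bigoplus_{j<0}\mathfrak m^j$. The image $\mathfrak a$ of $d\Phi_x$ is an abelian subspace of $\mathfrak m^{-1}$.
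- **(M3)** The *Hodge locus*, where the Mumford–Tate group is smaller than the generic one, is a countable union of proper closed algebraic subvarieties. Points outside it are called *Hodge generic*. At such a point, $M$ is normal in the Mumford–Tate group.

**Lemma 2.1.** *Let $f\colon Y\to X$ be a morphism from a connected nonsingular quasi-projective variety, and suppose that $x=f(y)$ is Hodge generic. Then the connected algebraic monodromy group of $f^*\mathcal H$ at $y$ is normal in $M$.*

*Proof.* The point $y$ is Hodge generic for $f^*\mathcal H$. By (M3), the group in question is normal in the Mumford–Tate group at $x$, which contains $M$. ∎

**2.2.** We need the Ax–Schanuel theorem of Bakker and Tsimerman in the following form.

**Theorem 2.2.** *Let $Z$ be a connected complex submanifold of a simply connected open subset of $X$, and suppose that $Z$ is Zariski dense in $X$. If $\Phi(Z)$ is contained in an irreducible closed algebraic subvariety $B\subseteq\check D$, then*
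$$\dim Z+\operatorname{codim}_{\check D}B\le\dim X.$$

This is [BT, Theorem 1.1] for the subvariety $X\times B$ of $X\times\check D$. If the inequality failed, that theorem would place $Z$ in a proper weak Mumford–Tate subvariety, and such subvarieties are algebraic.

**2.3.** "Definable" always refers to the o-minimal structure $\mathbb R_{\rm an,exp}$.

**Lemma 2.3.** *The variety $X$ has a finite cover by simply connected definable open sets, on each of which the matrix of $C_x$ in a flat frame is a definable function of $x$.*

*Proof.* A finite cover by simply connected definable open sets exists by triangulation. The local monodromy at infinity is quasi-unipotent, so flat frames on these sets are definable for the algebraic structure on the underlying vector bundle [BGST, Proposition 4.1]. The Hodge filtration consists of algebraic subbundles [Sc], and the Weil operator is a semi-algebraic function of the Hodge filtration. ∎

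**2.4.** Every definable set is a finite union of *analytic cells*, which are connected real-analytic submanifolds [DM, Theorem 8.8].

**Lemma 2.4.** *Let $T_1,T_2,\dots$ be closed real-analytic subsets of $X$.*

(a) *If a connected real-analytic submanifold $Z$ is contained in no $T_j$, then $Z\setminus\bigcup T_j$ is dense in $Z$.*

(b) *A definable subset of $\bigcup T_j$ is contained in the union of finitely many $T_j$.*

*Proof.* In (a), each $Z\cap T_j$ is nowhere dense in $Z$, so Baire's theorem applies. For (b), decompose the set into analytic cells. By (a), each cell lies in a single $T_j$. ∎

## 3. Self-dual classes and the conjugate variety

**3.1.** In this section, $\mathcal H$ has arbitrary even weight $2k$, and its period map is an immersion.

Let $\bar X$ be the complex conjugate variety. The same local system, with the conjugate Hodge filtration, is a polarized variation $\bar{\mathcal H}$ on $\bar X$. On $X\times\bar X$ we consider the direct sum $\mathcal H\boxplus\bar{\mathcal H}$ of the two pullbacks. Its connected algebraic monodromy group is $M\times M$.

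Let $\delta\colon X\to X\times\bar X$ be the diagonal. At $\delta(x)$, the part of degree $j$ in $\mathfrak m_{\mathbb C}\oplus\mathfrak m_{\mathbb C}$ is $\mathfrak m^j\oplus\mathfrak m^{-j}$. The differential of the period map is injective there, with image $\mathfrak a\oplus\bar{\mathfrak a}$.

We call $x$ *strongly generic* if $\delta(x)$ is Hodge generic for $\mathcal H\boxplus\bar{\mathcal H}$. Such a point is Hodge generic for $\mathcal H$. A holomorphic function that vanishes on the diagonal vanishes near it. Hence the points that are not strongly generic form a countable union of proper closed real-algebraic subsets of $X$.

**3.2.** The following estimate is the basis of everything else.

**Proposition 3.1.** *Let $Z$ be a connected real-analytic submanifold of a simply connected open subset of $X$, and let $v$ be a flat real section that is self-dual along $Z$. Suppose that $Z$ contains a Hodge generic point. Then there are a point $x\in Z$ and a semisimple subalgebra $\mathfrak n\subseteq\mathfrak m\oplus\mathfrak m$ with the following properties.*

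(a) *The algebra $\mathfrak n_{\mathbb C}$ is graded at $\delta(x)$. Exchanging the two summands preserves $\mathfrak n$, and the projection of $\mathfrak n$ to the first summand is an ideal of $\mathfrak m$.*

(b) *If $Z$ contains a strongly generic point, then $\mathfrak n$ is an ideal of $\mathfrak m\oplus\mathfrak m$.*

(c) *Let $\mathfrak r$ be the span of the elements $\xi+\eta$, for $(\xi,\eta)\in\mathfrak n^{-j}$ with $j$ positive and odd. Then*
$$\dim_{\mathbb R}Z+\dim_{\mathbb C}\mathfrak r v\le\dim_{\mathbb C}\bigl(\mathfrak n^{-1}\cap(\mathfrak a\oplus\bar{\mathfrak a})\bigr).$$

*Proof.* Let $Y\subseteq X\times\bar X$ be the Zariski closure of $\delta(Z)$. Since $Z$ is connected and real-analytic, $Y$ is irreducible, and the image of every nonempty open subset of $Z$ is Zariski dense in $Y$. By Lemma 2.4(a), we can choose a Hodge generic point $x\in Z$ with $\delta(x)$ in the nonsingular locus $Y^\circ$. In case (b), we choose $x$ strongly generic.

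Let $N$ be the connected algebraic monodromy group of $\mathcal H\boxplus\bar{\mathcal H}$ on $Y^\circ$ at $\delta(x)$, and let $\mathfrak n$ be its real Lie algebra. It is semisimple and graded by (M1).

The map $(y,y')\mapsto(y',y)$ preserves the Zariski topology of $X\times\bar X$ and fixes $\delta(Z)$. It therefore induces a homeomorphism of $Y^\circ$ that fixes the base point and exchanges the two local systems. So $\mathfrak n$ is preserved by the exchange. The remaining assertions in (a) and (b) follow from Lemma 2.1, applied to $Y^\circ\to X$ and to $Y^\circ\to X\times\bar X$.

To prove (c), we first complexify $Z$. Choose a real-analytic chart $\gamma\colon(\mathbb R^d,0)\to(Z,x)$, and extend it to a holomorphic map $(\mathbb C^d,0)\to X$. The map
$$t\mapsto\bigl(\gamma(t),\gamma(\bar t)\bigr)\in X\times\bar X$$
is holomorphic. It is an immersion at $0$, because its differential is the complexification of the inclusion $T_xZ\subseteq T_xX$. The image $Z_{\mathbb C}$ of a small ball is thus a complex submanifold of dimension $d$. Holomorphic functions that vanish on $\delta(Z)$ vanish on $Z_{\mathbb C}$. In particular, $Z_{\mathbb C}$ is contained in $Y^\circ$, and it is Zariski dense there.

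The flag variety $\check D_N=N(\mathbb C)\cdot(F,\bar F)$ consists of pairs of filtrations $(F_1,F_2)$. On a Zariski open neighborhood of $(F,\bar F)$, we have
$$H_{\mathbb C}=\bigoplus_pF_1^p\cap F_2^{2k-p}.$$
Let $C(F_1,F_2)$ act on the $p$-th summand by $(-1)^{p-k}$. Then
$$f(F_1,F_2)=C(F_1,F_2)v-v$$
is a regular map on this neighborhood. Its composition with the period map vanishes on $\delta(Z)$, hence on $Z_{\mathbb C}$. Let $B$ be the closure of an irreducible component of $f^{-1}(0)$ that contains the image of $Z_{\mathbb C}$. The codimension of $B$ is at least the rank of $df$ at $(F,\bar F)$.

We compute this rank. Let $(\xi,\eta)\in\mathfrak n^{-j}$ with $j>0$, so that $\xi\in\mathfrak m^{-j}$ and $\eta\in\mathfrak m^j$. Then $\eta$ preserves $F$ and $\xi$ preserves $\bar F$. The tangent vector $(\xi,\eta)$ is therefore the one obtained by letting $\xi+\eta$ act on both filtrations. Since $C(gF_1,gF_2)=gC(F_1,F_2)g^{-1}$, we get
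$$df(\xi,\eta)=[\xi+\eta,C]\,v=\bigl(1-(-1)^j\bigr)(\xi+\eta)v.$$
The image of $df$ is thus $\mathfrak rv$, and Theorem 2.2 on $Y^\circ$ gives
$$d+\dim\mathfrak rv\le\dim Y.$$
Finally, by (M2), the differential of the period map embeds $T_{\delta(x)}Y$ into $\mathfrak n^{-1}\cap(\mathfrak a\oplus\bar{\mathfrak a})$. ∎

**3.3.** We now make the estimate explicit. Let $\mathfrak g$ be an ideal of $\mathfrak m$. It is graded, because the grading of $\mathfrak m_{\mathbb C}$ comes from an inner derivation. We call an involution $\sigma$ of the real Lie algebra $\mathfrak g$ *reversing* if $\sigma(\mathfrak g^j)=\mathfrak g^{-j}$ for all $j$. Such an involution preserves $\mathfrak p\cap\mathfrak g$, and a superscript $\sigma$ denotes its fixed subspace.

**Corollary 3.2.** *In the situation of Proposition 3.1, suppose that at the point $x$ we have*
$$\mathfrak m=\mathfrak m_0\oplus\mathfrak g_1\oplus\dots\oplus\mathfrak g_r,\qquad \mathfrak a=\mathfrak a_1\oplus\dots\oplus\mathfrak a_r .$$
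*Here $\mathfrak m_0$ is an ideal of degree $0$, the $\mathfrak g_i$ are ideals with simple and pairwise non-isomorphic complexifications, and $\mathfrak a_i\subseteq\mathfrak g_i^{-1}$. Put $\mathfrak p_i=\mathfrak p\cap\mathfrak g_i$. Then*
$$\dim_{\mathbb R}Z+\dim_{\mathbb R}(\mathfrak r_1+\dots+\mathfrak r_r)v\le\sum_i\varepsilon_i\dim_{\mathbb C}\mathfrak a_i,\tag{3.1}$$
*where each pair $(\varepsilon_i,\mathfrak r_i)$ is one of*
$$(0,0),\qquad(1,\mathfrak p_i^{\sigma_i})\ \text{ with $\sigma_i$ reversing},\qquad(2,\mathfrak p_i).$$
*If $Z$ contains a strongly generic point, the middle case does not occur.*

*Proof.* Let $\mathfrak n'$ be the image of $\mathfrak n$ modulo $\mathfrak m_0\oplus\mathfrak m_0$. It agrees with $\mathfrak n$ in all nonzero degrees. By part (a) of the proposition, its projection to each of the $2r$ simple factors is zero or surjective. Goursat's lemma then gives $\mathfrak n'=\bigoplus\mathfrak n_i$, where $\mathfrak n_i\subseteq\mathfrak g_i\oplus\mathfrak g_i$ is zero, the graph of an automorphism $\sigma_i$, or everything.

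In the case of a graph, $\sigma_i$ is an involution because $\mathfrak n$ is preserved by the exchange, and it is reversing because $\mathfrak n$ is graded. A graph is not an ideal, so this case is excluded by (b) if $Z$ contains a strongly generic point.

In the three cases, $\mathfrak n_i$ contributes the complexification of $0$, $\mathfrak p_i^{\sigma_i}$, or $\mathfrak p_i$ to $\mathfrak r$. The intersection of $\mathfrak n_i^{-1}$ with $\mathfrak a_i\oplus\bar{\mathfrak a}_i$ has dimension at most $0$, $\dim\mathfrak a_i$, or $2\dim\mathfrak a_i$, respectively. Now apply (c). ∎

## 4. Monodromy of variations of Calabi–Yau type

**4.1.** From now on, $\mathcal H$ has weight $4$ and is of Calabi–Yau type. We need to know which monodromy groups can occur. The symmetric case is studied in [FL], and alternatives between symmetric and large monodromy appear in [SXZ, Ce]. Here we prove the statement that we need.

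Fix any point $x$. The map $\mathfrak a\to H^{3,1}$, $\xi\mapsto\xi\Omega$, is bijective. Let $V\subseteq H_{\mathbb C}$ be the span of the lines $H^{4,0}_y$, as $y$ runs over the universal cover. The complexification of $H_{\rm hor}$ is $V+\bar V$. We write $V^p=V\cap H^{p,4-p}$.

**Lemma 4.1.** *The space $V$ is a graded irreducible $\mathfrak m_{\mathbb C}$-module that contains $H^{4,0}\oplus H^{3,1}$. Either $V=\bar V$, or else $V\cap\bar V=0$ and $V=V^4\oplus V^3\oplus V^2$.*

*Proof.* The grading operator of $H_{\mathbb C}$ is the sum of a semisimple element of $\mathfrak m^0$ and a semisimple operator that commutes with $\mathfrak m$. So $H_{\mathbb C}$ is a direct sum of graded irreducible submodules.

One of them contains $H^{4,0}$, and hence contains $V$ by (M2). Since $V$ is stable under the monodromy group, it equals this submodule. In particular, it contains $\mathfrak a\Omega=H^{3,1}$. If $V\neq\bar V$, then $V\cap\bar V=0$ by irreducibility, and $V$ has no components of type $(1,3)$ or $(0,4)$, because these lie in $\bar V$. ∎

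Let $\mathfrak m_0$ be the kernel of the action of $\mathfrak m$ on $H_{\rm hor}$, and let $\mathfrak g$ be the complementary ideal. Elements of nonzero degree act trivially on $H_{\rm hor}^\perp$. Therefore $\mathfrak m_0$ has degree $0$, and $\mathfrak p\subseteq\mathfrak g$ annihilates $H_{\rm hor}^\perp$.

If $V=\bar V$, then $\mathfrak g\subseteq\mathfrak{so}(H_{\rm hor})$. Otherwise $\mathfrak g\subseteq\mathfrak{su}(V)$, for the Hermitian form $Q(u,\bar u')$. In both cases $\mathfrak g_{\mathbb C}$ acts faithfully on $V$.

**4.2.** We recall a fact about the Dynkin index [Dy, §2 and Table 5], normalized so that the standard representation of $\mathfrak{sl}_2$ has index $1$. The index of a nontrivial irreducible representation of a complex simple Lie algebra is a positive integer. It divides the index of the restriction to any $\mathfrak{sl}_2$-subalgebra. Up to automorphisms:

- the representations of index $1$ are the standard ones of $\mathfrak{sl}_r$ and $\mathfrak{sp}_{2r}$;
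- those of index $2$ are the standard one of $\mathfrak{so}_r$ for $r\ge5$, the $7$-dimensional one of $G_2$, and the spin representation of $\mathfrak{so}_7$.

**Lemma 4.2.** *Let $\mathfrak s\subseteq\mathfrak{gl}(V)$ be complex semisimple and irreducible. Suppose that a simple ideal of $\mathfrak s$ contains an element $y$ with $y^2=0$.*

(a) *If $y$ has rank $1$, then $\mathfrak s$ is $\mathfrak{sl}(V)$ or $\mathfrak{sp}(V)$.*

(b) *If $y$ has rank $2$ and $\mathfrak s\subseteq\mathfrak{so}(V)$, then either $\mathfrak s$ is simple and $V$ has index $2$, or $V=S\otimes E$ with $\dim E=2$ and $\mathfrak s=\mathfrak{sp}(S)\oplus\mathfrak{sl}(E)$.*

*Proof.* Write $V=V_1\otimes V'$, where the given ideal acts on $V_1$ and its complement acts on $V'$. If $y$ has rank $r_1$ on $V_1$, it has rank $r_1\dim V'$ on $V$. Complete $y$ to an $\mathfrak{sl}_2$-triple in the ideal. Under this triple, $V_1$ is the sum of $r_1$ standard representations and a trivial one, so the index of $V_1$ divides $r_1$.

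Both assertions now follow from the list. In (b), note that no representation of index $1$ is orthogonal, and that $V_1$ must be symplectic when $\dim V'=2$. ∎

**4.3.** We can now describe $\mathfrak g$.

**Proposition 4.3.** *If $\mathcal H$ is not symmetric, one of the following holds.*

- **(O)** $\mathfrak g=\mathfrak{so}(H_{\rm hor})$, *and* $\dim H_{\rm hor}\ge5$.
- **(U)** $V\cap\bar V=0$, $V^2\ne0$, *and* $\mathfrak g=\mathfrak{su}(V)$.
- **(S)** $H_{\rm hor}=S\otimes E$ *for real symplectic spaces of dimensions $2n\ge4$ and $2$, and* $\mathfrak g=\mathfrak{sp}(S)\oplus\mathfrak{sl}(E)$. *The subspace $\mathfrak a$ splits accordingly into summands of dimensions $n-1$ and $1$.*

*Proof.* Suppose first that $V\cap\bar V=0$. Then $\mathfrak g^{-2}\ne0$, and its nonzero elements have rank $1$ and square zero. By Lemma 4.2(a), $\mathfrak g_{\mathbb C}$ is $\mathfrak{sl}(V)$ or $\mathfrak{sp}(V)$.

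In the second case, the symplectic form $\omega$ pairs $V^4$ with $V^2$ and is nondegenerate on $V^3=\mathfrak a\Omega$. But for $\xi,\eta\in\mathfrak a$, the expression
$$\omega(\xi\Omega,\eta\Omega)=-\omega(\Omega,\xi\eta\Omega)$$
is symmetric as well as skew, hence zero. This is a contradiction, so we are in case (U).

Now suppose that $V=\bar V$. Identify $\mathfrak{so}(V)$ with $\bigwedge^2V$ by
$$(a\wedge b)u=Q(b,u)a-Q(a,u)b.\tag{4.1}$$
The parts of degree $-4$, $-3$, $-2$ are $0$, $\ \bar\Omega\wedge V^1$, and $(\bar\Omega\wedge V^2)\oplus\bigwedge^2V^1$, respectively. We claim that a simple ideal of $\mathfrak g_{\mathbb C}$ contains an element of rank $2$ and square zero. This is clear if $\mathfrak g^{-3}\neq0$.

Otherwise, choose a nonzero $y\in\mathfrak g^{-2}$ in a simple ideal. It commutes with $\mathfrak g^{-1}$. For $\xi,\eta\in\mathfrak a$, the expression
$$Q(y\xi\Omega,\eta\Omega)=-Q(y\eta\xi\Omega,\Omega)$$
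is skew as well as symmetric, hence zero. So $yV^3=0$, which means that $y=\bar\Omega\wedge u$ for some $u\in V^2$.

For $\zeta\in\mathfrak g^{-1}$, we have $0=[\zeta,y]=\bar\Omega\wedge\zeta u$. Thus $\mathfrak g^{-1}$ annihilates $u$. Apply this to
$$[\bar\xi,y]=\bar\xi\bar\Omega\wedge u+\bar\Omega\wedge\bar\xi u\in\mathfrak g^{-1},$$
where $0\ne\xi\in\mathfrak a$. We get $Q(u,u)\,\bar\xi\bar\Omega=0$. So $u$ is isotropic and $y^2=0$, which proves the claim.

We can therefore apply Lemma 4.2(b). The operator $h$ that acts on $V^p$ by $p-2$ lies in $\mathfrak g_{\mathbb C}$, by Schur's lemma and because its trace is zero. Choose a Cartan subalgebra containing $h$, and a chamber for which $h$ is dominant. The largest eigenvalue of $h$ on $V$ is $2$, and it has multiplicity one. We use this to exclude two cases.

*The group $G_2$.* The weights are $0,\pm e_1,\pm e_2,\pm(e_1+e_2)$, with $e_1+e_2$ highest, and necessarily $e_1(h)=e_2(h)=1$. Then $n=2$, and $\mathfrak g^{-1}$ is spanned by the root vectors for $-e_1$ and $-e_2$. So $\mathfrak a=\mathfrak g^{-1}$. But this space is not abelian, since $-e_1-e_2$ is a root.

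*The spin representation of $\mathfrak{so}_7$.* The weights are $\frac12(\pm e_1\pm e_2\pm e_3)$, and necessarily $(e_1,e_2,e_3)(h)=(2,1,1)$. Again $n=2$. The roots of degree $-1$ are $-e_2$, $-e_3$, $e_2-e_1$, $e_3-e_1$, and the last two root vectors annihilate $\Omega$. So $\mathfrak a$ has a basis that agrees with the first two root vectors modulo the last two. The bracket of the two basis elements has a nonzero component along the root $-e_2-e_3$, which is again a contradiction.

If $\mathfrak g_{\mathbb C}$ is simple, we are thus in case (O). It remains to consider $V=S_{\mathbb C}\otimes E_{\mathbb C}$, with $h=h_S+h_E$.

Both simple factors have a nonzero part of degree $-1$. Otherwise the corresponding component of the period map would be constant by (M2), and the lines $H_y^{4,0}$ would not span $V$. It follows that $h_E$ has eigenvalues $\pm\frac12$. Moreover, $h_S$ has eigenvalues $\pm\frac32$ with multiplicity $1$, and $\pm\frac12$ with multiplicity $n-1\geq1$.

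The two factors are not isomorphic, so they are defined over $\mathbb R$. The second one is noncompact by (M1), hence isomorphic to $\mathfrak{sl}_2(\mathbb R)$. If $E$ is its real standard representation, we get $H_{\rm hor}=S\otimes E$ over $\mathbb R$.

Finally, write $\Omega=s\otimes e$, and choose a nonzero $\xi=\xi_S+\xi_E\in\mathfrak a$ with $\xi\Omega\in s\otimes E_{\mathbb C}$. Then $\xi_Ss=0$. As $\eta$ runs over $\mathfrak a$, the vectors $\eta_Ss$ fill the $\frac12$-eigenspace of $h_S$, and $\xi_S\eta_Ss=\eta_S\xi_Ss=0$. So $\xi_S$ vanishes on the eigenspaces for $\frac32$ and $\frac12$. Being symplectic and of degree $-1$, it vanishes identically. Hence $\mathfrak a$ contains the line $\mathfrak{sl}(E)^{-1}$, and therefore splits. ∎

## 5. Proof of the main theorem

**5.1.** In each of the three cases, we bound the second term of (3.1) from below. We write $H^\pm$ for the eigenspaces of the Weil operator. The first lemma holds in any even weight.

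**Lemma 5.1.** *Let $H$ be a polarized real Hodge structure of even weight, with $\dim H\ge5$ and $\dim H^-=2m$. Let $\mathfrak g=\mathfrak{so}(H)$, and let $0\ne v\in H^+$. Then $\dim\mathfrak pv=2m$, and $\dim\mathfrak p^\sigma v\ge m$ for every reversing involution $\sigma$.*

*Proof.* In the notation (4.1), we have $\mathfrak p=H^+\wedge H^-$, and $(w\wedge v)v=Q(v,v)w$ for $w\in H^-$. So $\mathfrak pv=H^-$.

Let $L$ be the orthogonal complement of $\mathfrak p^\sigma v$ in $H^-$. We use the identities
$$\operatorname{tr}\bigl(\xi\circ(a\wedge b)\bigr)=2Q(\xi a,b),\qquad[v\wedge w,v\wedge w']=-Q(v,v)\,w\wedge w',$$
valid for $\xi\in\mathfrak g$ and $w,w'\in H^-$. The trace form is a multiple of the Killing form, so it is $\sigma$-invariant and definite on $\mathfrak p$. For $w\in L$, the first identity shows that $v\wedge w$ is orthogonal to $\mathfrak p^\sigma$, and hence $\sigma(v\wedge w)=-v\wedge w$. By the second identity, $\sigma$ fixes $w\wedge w'$ for all $w,w'\in L$.

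Let $z\in\mathfrak g$ act on $H^{p,q}$ by $i(p-q)/2$. Since $\sigma$ is reversing, $\sigma z=-z$. Therefore
$$2Q(zw,w')=\operatorname{tr}\bigl(z\circ(w\wedge w')\bigr)=0\qquad(w,w'\in L).$$
The operator $z$ is invertible on $H^-$, so $Q(z\,\cdot,\cdot)$ is a symplectic form on $H^-$. Its isotropic subspace $L$ has dimension at most $m$. ∎

**5.2.** In the unitary case, we use a complex structure on $\mathfrak p$ instead.

**Lemma 5.2.** *In case (U), let $0\neq v\in H_{\rm hor}$ be self-dual. Then $\dim\mathfrak pv=2n$. If $\mathcal H$ is not exceptional, then $\dim\mathfrak p^\sigma v\ge n$ for every reversing involution $\sigma$.*

*Proof.* Projection identifies $H_{\rm hor}$ with $V$, and $v$ with a nonzero vector in $V^+=V^4\oplus V^2$. Restriction identifies $\mathfrak p$ with the complex vector space $\operatorname{Hom}(V^+,V^3)$. Evaluation at $v$ is complex linear and maps onto $V^3$. This proves the first assertion.

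The complex structure on $\mathfrak p$ is $\operatorname{ad}\kappa$, where $\kappa$ spans the center of the even part of $\mathfrak g$. Thus $\sigma\kappa=\pm\kappa$.

If $\sigma\kappa=-\kappa$, then $\mathfrak p^\sigma$ spans $\mathfrak p$ over $\mathbb C$. So $\mathfrak p^\sigma v$ spans $V^3$ over $\mathbb C$, and it has real dimension at least $n$.

If $\sigma\kappa=\kappa$, then $\sigma$ preserves the eigenspace $\operatorname{Hom}(V^+,V^3)\subseteq\mathfrak p_{\mathbb C}$ of $\operatorname{ad}\kappa$, and exchanges its parts of degree $-1$ and $1$. These have dimensions $n$ and $n\dim V^2$. So $\dim V^2=1$, and $\mathcal H$ is exceptional. ∎

**5.3.** In the last case there are two simple factors.

**Lemma 5.3.** *In case (S), let $0\neq v\in H_{\rm hor}$ be self-dual. Let $(\varepsilon_S,\mathfrak r_S)$ and $(\varepsilon_E,\mathfrak r_E)$ be pairs as in Corollary 3.2 for the two factors. Then*
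$$\dim(\mathfrak r_S+\mathfrak r_E)v\ge\varepsilon_S(n-1)+\varepsilon_E.$$

*Proof.* The operators $J_S=e^{\pi ih_S}$ and $J_E=e^{\pi ih_E}$ are real, have square $-1$, and satisfy $C=J_S\otimes J_E$. Since $Q(\cdot,C\cdot)$ is positive definite, $J_S$ is a complex structure compatible with the symplectic form on $S$, up to sign.

Identify $S\otimes E$ with $\operatorname{Hom}(E,S)$. Self-duality then says that $J_Sv=vJ_E$. So $v$ is injective, and its image is a complex line $A\subseteq S$.

The factor $\mathfrak{sl}(E)$ acts by $\eta\colon v\mapsto-v\eta$. Therefore $\mathfrak r_Ev$ is contained in $\operatorname{Hom}(E,A)$ and has dimension $\dim\mathfrak r_E=\varepsilon_E$. It remains to show that the map
$$\pi\colon\mathfrak p_S\to\operatorname{Hom}(E,S/A),\qquad\xi\mapsto\xi v\bmod A,$$
has rank at least $\varepsilon_S(n-1)$ on $\mathfrak r_S$.

In a unitary basis of $S\cong\mathbb C^n$ whose first vector spans $A$, the space $\mathfrak p_S$ consists of the maps $u\mapsto B\bar u$, with $B$ a complex symmetric matrix. The map $\pi$ records the first column of $B$ without its first entry. It is complex linear for multiplication by $J_S$, and it has real rank $2(n-1)$. This settles the case $\varepsilon_S=2$.

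Let $\sigma$ be reversing. Every automorphism of $\mathfrak{sp}(S_{\mathbb C})$ is inner, so $\sigma$ is conjugation by some $g$ with $gh_Sg^{-1}=-h_S$. Then $gJ_Sg^{-1}=-J_S$, and hence $\mathfrak p_S=\mathfrak p_S^\sigma\oplus J_S\mathfrak p_S^\sigma$. So $\pi$ has rank at least $n-1$ on $\mathfrak p_S^\sigma$. ∎

**5.4.** We can now combine these results.

*Proof of Theorem 1.1.* If $\mathcal H$ is not exceptional, let $T_1,T_2,\dots$ be proper closed algebraic subvarieties whose union is the Hodge locus. If $\mathcal H$ is exceptional, let them be proper closed real-algebraic subsets whose union is the set of points that are not strongly generic.

We first show that $\mathrm{Fl}\subseteq\bigcup T_j$. Suppose that a vacuum $(x_0,v)$ has a flat direction and that $x_0\notin\bigcup T_j$. We may replace $v$ by its component in $H_{\rm hor}$.

On an open set as in Lemma 2.3 that contains $x_0$, the locus where $v$ is self-dual is definable. Since $x_0$ is not isolated in this locus, it lies in the closure of an analytic cell $Z$ of positive dimension. The sets $T_j$ are closed, so none of them contains $Z$. By Lemma 2.4(a), $Z$ contains a Hodge generic point, and in the exceptional case a strongly generic one.

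By Proposition 4.3, the hypotheses of Corollary 3.2 hold. In cases (O) and (U), there is one simple factor and $\dim\mathfrak a=n$. Lemma 5.1 with $m=n$ and Lemma 5.2 give $\dim\mathfrak r_1v\ge\varepsilon_1n$; in the exceptional case, we use here that $\varepsilon_1\ne1$. In case (S), we use Lemma 5.3. In every case, (3.1) yields $\dim Z\le0$. This is a contradiction.

Next, $\mathrm{Fl}$ is definable. On each open set of Lemma 2.3, it is the set of points $x$ for which there exists a real vector $v\notin H_{\rm hor}^\perp$ such that $C_xv=v$, and such that $C_yv=v$ for points $y\ne x$ arbitrarily close to $x$. This is a first-order condition, because $v$ ranges over all real classes rather than over a lattice.

By Lemma 2.4(b), $\mathrm{Fl}$ is contained in finitely many $T_j$. We take $\Sigma$ to be their union. ∎

## 6. Additional results

**6.1.** We begin with the symmetric case.

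*Proof of Proposition 1.2.* Here $\mathfrak g^{-1}$ is abelian, and $V$ is generated from $\Omega$ by $\mathfrak g^{-1}$. An element of $\mathfrak g^{-1}$ that annihilates $\Omega$ therefore annihilates $V$, and is zero. It follows that $\mathfrak a=\mathfrak m^{-1}$. So the period map is a local isomorphism onto the Hermitian symmetric domain $D$.

Suppose that $H_{\rm hor}$ has a nonzero $(2,2)$-part. At every point $x$, §1.2 gives a vacuum $(x,v)$ and a nonzero $\xi=a+\bar a\in\mathfrak p$ with $\xi v=0$. Then $e^{t\xi}$ fixes $v$, so $v$ is self-dual along the curve $e^{t\xi}F$.

Otherwise, the horizontal component of every self-dual flux has $u=0$ and $c\neq0$. Then (1.1) has no nonzero solution, and every vacuum is isolated. ∎

**6.2.** The two corollaries are short deductions from Theorem 1.1.

*Proof of Corollary 1.3.* For each positive integer $q'\le q$, the integral self-dual pairs $(x,v)$ with $Q(v,v)=q'$ form a definable set [BGST, Theorem 1.1]. The conditions $x\notin\Sigma$ and $v\notin H_{\rm hor}^\perp$ are definable as well. The resulting set is discrete by Theorem 1.1, hence finite.

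Density follows from a familiar argument; compare [DD]. The linearization (1.1) is invertible at $(x,\Omega+\bar\Omega)$. By the implicit function theorem, every real class close to $\Omega+\bar\Omega$ is self-dual at a point close to $x$. Now take $x\notin\Sigma$, choose the class to be rational, and clear denominators. ∎

*Proof of Corollary 1.4.* Let $\mathcal E$ be the weight one variation on a fine modular curve $X_1$. The variation $\mathcal H=\mathcal S\boxtimes\mathcal E$ on $X_0\times X_1$ has weight $4$, is of Calabi–Yau type, and is not symmetric. Here $H_{\rm hor}$ is the whole bundle. The algebra $\mathfrak m$ is not simple, so $\mathcal H$ is not exceptional.

Write $v=v_1\otimes e_1+v_2\otimes e_2$, for a basis in which $E^{1,0}_\tau$ is spanned by $\tau e_1+e_2$. The component of $v$ in $\mathcal S\otimes E_\tau^{0,1}$ is a nonzero multiple of $v_1-\tau v_2$, and the Weil operator acts on $E_\tau^{0,1}$ by $-i$. The equation in the corollary therefore says exactly that $v$ is self-dual.

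The group $\mathrm{SL}_2(\mathbb R)$ acts on real fluxes, and transitively on $\mathbb H$, and it preserves self-duality. So $\mathrm{Fl}$ is a union of fibers $\{x\}\times X_1$. We may take
$$\Sigma_0=\{\,x\in X_0\mid\{x\}\times X_1\subseteq\Sigma\,\}.\qquad∎$$

**6.3.** When the monodromy is large, the method does not require the Calabi–Yau condition.

**Theorem 6.1.** *Let $\mathcal H$ be a polarized integral variation of even weight and rank at least $5$ on a connected nonsingular quasi-projective variety $X$ of dimension $n$. Suppose that the period map is an immersion and that $\mathfrak m=\mathfrak{so}(H)$, and put $2m=\dim H^-$. Then there is a proper closed algebraic subset $\Sigma\subset X$ such that, outside $\Sigma$, the locus where any nonzero real class is self-dual has real dimension at most $2\max(n-m,0)$.*

*Proof.* Consider the set of points at which some such locus has larger local dimension. It is definable by Lemma 2.3. Suppose that it contains a Hodge generic point. As in §5.4, we find an analytic cell $Z$ of dimension greater than $2\max(n-m,0)$ that contains a Hodge generic point, and along which a nonzero class is self-dual.

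But (3.1) and Lemma 5.1 give $\dim Z\le\varepsilon(n-m)$ for some $\varepsilon\in\{0,1,2\}$. So the set is contained in the Hodge locus, and Lemma 2.4(b) finishes the proof. ∎

In the second cohomology of a surface, integral self-dual classes are Hodge classes, with the appropriate sign convention. In that setting, the corresponding statement is the non-density of exceptional Noether–Lefschetz components proved in [BKU2].

## 7. Consequences for string theory

**7.1.** In M-theory and F-theory on a Calabi–Yau fourfold, a primitive flux $v$ induces the superpotential $W=Q(v,\Omega)$. The equations $D_iW=0$ for the complex structure moduli are equivalent to $C_xv=v$, and the additional equation $W=0$ says that $v$ has type $(2,2)$. The equation in Corollary 1.4 is the imaginary self-duality condition of type IIB theory [GKP], with $\tau$ the axio-dilaton. Since our results hold for real classes, they are not affected by shifts in the quantization condition.

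**7.2.** For vacua with $W=0$, it is known that flat directions come with extra Hodge tensors, and Grimm and van de Heisteeg relate these tensors to symmetries of the manifold [GH]. Theorem 1.1 shows that extra Hodge tensors are also forced when $W\neq0$, unless the variation is symmetric or exceptional. In particular, a flat direction found in a polynomial approximation of the periods, as in [CLMM], can be exact only if it lies in $\Sigma$.

**7.3.** The tadpole conjecture [BBGL] predicts that, when $h^{3,1}$ is large, fluxes within the tadpole bound cannot stabilize all the moduli. By Theorem 1.1, every vacuum outside $\Sigma$ does stabilize all complex structure moduli, however small its tadpole. For a non-symmetric family, the prediction thus requires all admissible vacua to lie on $\Sigma$.

Our proof does not compute $\Sigma$. It also does not show that the vacua outside $\Sigma$ have nondegenerate mass matrix: by §1.2, this is false for real fluxes, whose moduli may be fixed only at higher order.

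## References

[An] Y. André, *Mumford–Tate groups of mixed Hodge structures and the theorem of the fixed part*, Compositio Math. 82 (1992).

[BBGL] I. Bena, J. Blåbäck, M. Graña, S. Lüst, *The tadpole problem*, JHEP 11 (2021) 223.

[Be] A. Beauville, *Le groupe de monodromie des familles universelles d'hypersurfaces et d'intersections complètes*, Lecture Notes in Math. 1194 (1986).

[BGST] B. Bakker, T. W. Grimm, C. Schnell, J. Tsimerman, *Finiteness for self-dual classes in integral variations of Hodge structure*, Épijournal Géom. Algébrique (2023), arXiv:2112.06995.

[BH] F. Beukers, G. Heckman, *Monodromy for the hypergeometric function ${}_nF_{n-1}$*, Invent. Math. 95 (1989).

[BKT] B. Bakker, B. Klingler, J. Tsimerman, *Tame topology of arithmetic quotients and algebraicity of Hodge loci*, J. Amer. Math. Soc. 33 (2020).

[BKU1] G. Baldi, B. Klingler, E. Ullmo, *On the distribution of the Hodge locus*, Invent. Math. 235 (2024).

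[BKU2] G. Baldi, B. Klingler, E. Ullmo, *Non-density of the exceptional components of the Noether–Lefschetz locus*, arXiv:2312.11246.

[BT] B. Bakker, J. Tsimerman, *The Ax–Schanuel conjecture for variations of Hodge structures*, Invent. Math. 217 (2019).

[CDK] E. Cattani, P. Deligne, A. Kaplan, *On the locus of Hodge classes*, J. Amer. Math. Soc. 8 (1995).

[Ce] S. Cecotti, *Special geometry and the swampland*, JHEP 09 (2020) 147.

[CLMM] M. Cicoli, M. Licheri, R. Mahanta, A. Maharana, *Flux vacua with approximate flat directions*, arXiv:2209.02720.

[DD] F. Denef, M. R. Douglas, *Distributions of flux vacua*, JHEP 05 (2004) 072.

[De] P. Deligne, *Un théorème de finitude pour la monodromie*, Progr. Math. 67 (1987).

[DM] L. van den Dries, C. Miller, *On the real exponential field with restricted analytic functions*, Israel J. Math. 85 (1994).

[DR] C. Daw, J. Ren, *Applications of the hyperbolic Ax–Schanuel conjecture*, Compositio Math. 154 (2018).

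[Dy] E. B. Dynkin, *Semisimple subalgebras of semisimple Lie algebras*, Amer. Math. Soc. Transl. (2) 6 (1957).

[Fe] R. Fedorov, *Variations of Hodge structures for hypergeometric differential operators and parabolic Higgs bundles*, Int. Math. Res. Not. (2018).

[FL] R. Friedman, R. Laza, *Semialgebraic horizontal subvarieties of Calabi–Yau type*, Duke Math. J. 162 (2013).

[GGK] M. Green, P. Griffiths, M. Kerr, *Mumford–Tate groups and domains*, Ann. of Math. Stud. 183 (2012).

[GH] T. W. Grimm, D. van de Heisteeg, *Exact flux vacua, symmetries, and the structure of the landscape*, arXiv:2404.12422.

[GKP] S. Giddings, S. Kachru, J. Polchinski, *Hierarchies from fluxes in string compactifications*, Phys. Rev. D 66 (2002).

[GM] T. W. Grimm, J. Monnee, *Finiteness theorems and counting conjectures for the flux landscape*, arXiv:2311.09295.

[Gr] T. W. Grimm, *The cost of small numbers: naturalness, arithmetic, and tame geometry*, arXiv:2612.15655.

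[Sc] W. Schmid, *Variation of Hodge structure: the singularities of the period mapping*, Invent. Math. 22 (1973).

[SXZ] M. Sheng, J. Xu, K. Zuo, *The monodromy groups of Dolgachev's CY moduli spaces are Zariski dense*, arXiv:1407.0833.

[Ta] M. Tamiozzo, *Special curves in modular surfaces*, arXiv:2105.11047.
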